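\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Stab}{Stab}

\title{A note on local knotting in $S^1 \times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The knot concordance group acts by connected sum on the concordance classes of knots in a $3$-manifold. We describe, up to torsion, the stabilizer of every knot in $S^1 \times S^2$ that is a closed braid. In particular, we give a knot which has no dual sphere but whose stabilizer has infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

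Tying a local knot defines an action of the smooth concordance group $\cC$ on the concordance classes of oriented knots in any closed oriented $3$-manifold $Y$. Celoria \cite{Celoria} called the orbits almost-concordance classes, and much of the subsequent work has gone into counting them \cite{FNOP, NOPP, Yildiz}. Less is known about the stabilizers
\[ \Stab(M) = \{ K \in \cC \mid M \# K \textup{ is concordant to } M \textup{ in } Y \times [0,1] \}. \]
Both extremes occur. The unknot in $Y$ has trivial stabilizer \cite{NOPP}, while the next theorem provides knots with $\Stab(M) = \cC$.

\begin{Theorem}[\cite{DNPR, Yildiz}]
\label{thm:one}
Any two knots in $S^1 \times S^2$ with winding number one are concordant.
\end{Theorem}

\noindent The topological version is due to Friedl--Nagel--Orson--Powell \cite{FNOP}. What drives these results is a \emph{dual sphere}, that is, a sphere with algebraic intersection number one with the knot. This leaves two questions. Can a knot without a dual sphere absorb a knot of infinite order? And what are the stabilizers in $S^1 \times S^2$ when the winding number is larger? We answer the first question, and we answer the second for closed braids, up to torsion.

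Write $K^r$ for the reverse of $K$ and $-K$ for its inverse in $\cC$. Reversal is an involution $r$ of $\cC$.

\begin{Theorem}
\label{thm:two}
Suppose that $M \subset Y$ meets an embedded sphere transversely in exactly two points, of the same sign. Then $M \# K$ is isotopic to $M \# K^r$ for every knot $K \subset S^3$. Consequently $\Stab(M)$ contains $(1-r)\cC$.
\end{Theorem}

\noindent By a theorem of Kim--Livingston \cite{KimLivingston}, the group $(1-r)\cC$ has infinite rank, and so does its intersection with the subgroup of topologically slice knots. Theorem \ref{thm:two} applies to many knots that have no dual sphere. One example is the closed $2$-braid in $S^1 \times S^2$. Others are suitable representatives of $a^2b^2$ and $abab^{-1}$ in $(S^1 \times S^2) \# (S^1 \times S^2)$, where $a$ and $b$ are the usual free generators of the fundamental group.

By a \emph{closed $w$-braid} we mean a knot in $S^1 \times S^2$ that meets every sphere $\{\theta\} \times S^2$ transversely and positively, in $w$ points. Let $\cP \subset \cC$ consist of those $K$ for which two zero-framed parallel copies of $K$ are concordant, as a string link, to two split copies of $K$. We will see that $\cP$ is a subgroup.

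\begin{Theorem}
\label{thm:main}
Let $M \subset S^1 \times S^2$ be a closed $w$-braid.
\begin{enumerate}
\item If $w = 2$, then $(1-r)\cC \subset \Stab(M) \subset \ker(1+r)$.
\item If $w \geq 3$, then $w\cP \subset \Stab(M) \subset \cP$.
\end{enumerate}
\end{Theorem}

\noindent If $K^r = -K$ in $\cC$, then $2K = (1-r)K$. So in both cases the upper and lower bounds differ by a group of exponent dividing $w$. In particular, after inverting $2$, the stabilizer of the closed $2$-braid is exactly the $(-1)$-eigenspace of reversal.

The two cases of Theorem \ref{thm:main} behave differently.

\begin{Corollary}
\label{cor:example}
There is a knot $K$ of infinite order in $\cC$ that stabilizes the closed $2$-braid, although no non-zero multiple of $K$ stabilizes any closed $w$-braid with $w \geq 3$.
\end{Corollary}

Recall the conjecture that a knot is slice whenever its untwisted Whitehead double is slice \cite[Problem 1.38]{Kirby}.

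\begin{Corollary}
\label{cor:whitehead}
All closed $w$-braids with $w \geq 3$ have trivial stabilizer if and only if $\cP = 0$. Every knot in $\cP$ has slice untwisted Whitehead double, so these stabilizers are trivial if the conjecture above holds.
\end{Corollary}

This falls short of a full classification. We do not decide whether $\cP = 0$, we do not remove the torsion ambiguity in Theorem \ref{thm:main}, and our upper bounds are proved only for closed braids.

The closest earlier work is that of Davis--Nagel--Park--Ray \cite{DNPR}, who use covering links to distinguish concordance classes in $S^1 \times S^2$. We follow them in lifting a concordance to a cyclic cover; the same device appears in the study of Bing doubles \cite{ChaKim}. Gabai's light bulb theorem \cite{Gabai} then lets us draw conclusions in the standard $4$-ball. The knot in Corollary \ref{cor:example} is detected by the familiar eigenspace argument for Casson--Gordon invariants, which goes back to Livingston \cite{Livingston} and Naik \cite{Naik}.

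\section{The stabilizers}

Let $I = [0,1]$, and let $\cC_m$ be the concordance group of $m$-component string links in $D^2 \times I$, with all strands oriented upward. Given a knot $K$, let $K_i \in \cC_m$ be the trivial string link with $K$ tied in its $i$th strand, and let $K^{[m]} \in \cC_m$ consist of $m$ zero-framed parallel copies of the long knot $K$. The maps $K \mapsto K_i$ and $K \mapsto K^{[m]}$ are homomorphisms, and each $K_i$ is central. Hence
\[ \cP = \{ K \in \cC \mid K^{[2]} = K_1K_2 \textup{ in } \cC_2 \} \]
is the kernel of a homomorphism $\cC \to \cC_2$.

Fix a disk $D \subset S^2$ and a smaller concentric disk $D_0$, and set
\[ D' = S^2 \setminus \operatorname{int} D, \qquad \Delta = S^2 \setminus \operatorname{int} D_0. \]
We regard string links as tangles in $S^2 \times I$. The first lemma is a framed form of the classical light bulb trick.

\begin{lemma}
\label{lem:bulb}
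The following isotopies exist in $S^2 \times I$, relative to the boundary.
\begin{enumerate}
\item If all $m$ strands have their endpoints in $D_0$, then $K^{[m]}$ is isotopic to the trivial tangle.
\item Suppose that the first $m-1$ strands have their endpoints in $D'$ and the last has its endpoints in $D_0$. Then $K_m$ is isotopic to the union of a vertical last strand and the string link $(K^r)^{[m-1]} \subset \Delta \times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa \colon D_0 \times I \to D \times I$ be a zero-framed tube knotted as $K$, equal to the inclusion near the two ends. By the light bulb trick, an ambient isotopy of $S^2 \times I$, fixed on the boundary, carries $\kappa$ to the vertical tube with some number $e$ of full twists.

We claim that $e$ is even. Trivialize the tangent bundle of $S^2 \times I$. A framed arc then gives a path in $SO(3)$, whose homotopy class relative to the endpoints is preserved by isotopies and by crossing changes. Adding one full twist changes this class. Now $\kappa$ can also be unknotted by crossing changes inside $D \times I$. Each of these changes the self-linking number by $\pm 2$, so they lead to a vertical tube with an even number of twists. This proves the claim.

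The loop of rotations through $4\pi$ is null-homotopic in $SO(3)$, so twists can be removed two at a time by an ambient isotopy fixed on the boundary. We obtain a diffeomorphism $\phi$ of $S^2 \times I$, isotopic to the identity relative to the boundary, such that $\phi \circ \kappa$ is the inclusion. This gives (1).

For (2), let
\[ E = (D \times I) \setminus \kappa(\operatorname{int} D_0 \times I), \]
which is the exterior of $K$. Then $\phi(D' \times I)$ is a tube in the ball $\Delta \times I$, and its exterior is $\phi(E)$. Thus it is knotted as a knot whose oriented exterior is $E$. Its oriented meridian is $\partial D' = -\partial D$, the negative of the meridian of $K$. Hence this knot is $K^r$.

It remains to check the framing. Choose $x \in \partial D_0$, $y \in \partial D$, and an arc $\alpha$ from $x$ to $y$ in the annulus between these circles. Since $\kappa$ is zero-framed, the curve
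\[ \kappa(\{x\} \times I) \cup (\alpha \times \{0,1\}) \cup (\{y\} \times I) \]
is null-homologous in $E$. Its image under $\phi$ is
\[ (\{x\} \times I) \cup (\alpha \times \{0,1\}) \cup \phi(\{y\} \times I), \]
which is therefore null-homologous in $\phi(E)$. So the tube $\phi(D' \times I)$ is zero-framed. The first $m-1$ strands are vertical in $D' \times I$, so $\phi$ carries them to $(K^r)^{[m-1]}$.
\end{proof}

The next lemma gives the upper bounds. Its proof uses the following theorem of Gabai \cite{Gabai}: a smoothly embedded sphere in $S^2 \times S^2$ that is homologous to $\{x\} \times S^2$, and meets $S^2 \times \{y\}$ transversely in a single point, is isotopic to $\{x\} \times S^2$.

\begin{lemma}
\label{lem:cover}
Let $M$ be a closed $w$-braid with $w \geq 2$, and let $m = \min\{w, 3\}$. If $K \in \Stab(M)$, then the string link
\[ \lambda = K_1 \cdots K_{m-1} \, (K^r)^{[m-1]} \]
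is trivial in $\cC_{m-1}$.
\end{lemma}

\begin{proof}
Take a concordance with $M$ at the bottom and $M \# K$ at the top. Its preimage in the $w$-fold cyclic cover, which is again $S^1 \times S^2 \times I$, consists of $w$ disjoint annuli. Keep $m$ of them, $A_1, \dots, A_m$. Their lower boundary is the closure of a pure braid in $S^2$ on $m$ strands. Their upper boundary is also the closure of such a braid, with one copy of $K$ tied in each component.

Choose distinct points $p_1, \dots, p_{m-1} \in \operatorname{int} D'$ and $p_m \in \operatorname{int} D_0$. Since $m \leq 3$, the group of M\"obius transformations acts transitively on ordered $m$-tuples of distinct points, with connected stabilizer. Hence, at each end, there is a diffeomorphism
\[ (\theta, x) \mapsto (\theta, g_\theta x), \qquad g_\theta \in PSL_2(\mathbb{C}), \]
that carries the closed pure braid to $S^1 \times \{p_1, \dots, p_m\}$. Use these two diffeomorphisms to attach copies $B_0$ and $B_1$ of $D^2 \times S^2$ to the bottom and the top. The result is an $S^2$-bundle $X$ over $S^2$. Let $F = \{0\} \times S^2 \subset B_0$ be a fiber.

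The link in $\partial B_1$ is the closure of $K_1 \cdots K_m$. Apply Lemma \ref{lem:bulb}(2) to the factor $K_m$, and add the trace of the isotopy to the annuli. Now $A_m$ ends on $S^1 \times \{p_m\}$, and the other annuli end on the closure $\widehat{\lambda}$ of $\lambda$ in $S^1 \times \Delta$. Let
\[ Q = D^2 \times \Delta \subset B_1. \]
This is a $4$-ball, and as a link in $\partial Q$, the link $\widehat{\lambda}$ is the usual closure of $\lambda$.

Cap off $A_m$ with the disks $D^2 \times \{p_m\}$ in $B_0$ and $B_1$. This gives a smooth sphere $\Sigma$ that misses $Q$ and meets $F$ transversely once. For $i < m$, cap off the bottom of $A_i$ with $D^2 \times \{p_i\} \subset B_0$ to get a disk $R_i$. These disks are disjoint from one another, from $\Sigma$, and from the interior of $Q$, and they bound $\widehat{\lambda}$.

We next arrange that $\Sigma \cdot \Sigma = 0$. Suppose that $m = 2$. We may compose the gluing map at the bottom with $k$ turns of the circle of rotations in $PSL_2(\mathbb{C})$ that fix $p_1$ and $p_2$. This changes $\Sigma \cdot \Sigma$ by $\pm k$, so a suitable $k$ makes it zero.

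Suppose that $m = 3$. Close up $R_i$ by a surface in $Q$ to get a class $\Sigma_i \in H_2(X)$. Since $\widehat{\lambda}$ has linking number zero,
\[ \Sigma_1 \cdot \Sigma_2 = \Sigma_1 \cdot \Sigma = \Sigma_2 \cdot \Sigma = 0. \]
Each of the three classes has intersection number one with $F$, so $\Sigma_1 - \Sigma = kF$ for some $k$. Pairing with $\Sigma_2$ shows that $k = 0$. Thus $\Sigma \cdot \Sigma = \Sigma_1 \cdot \Sigma = 0$.

In either case, the intersection form of $X$ is even. So $X$ is the trivial bundle, and $\Sigma$ is homologous to a constant section. By Gabai's theorem, $X \setminus \Sigma$ is diffeomorphic to $S^2 \times \R^2$, which embeds in $S^4$. The complement of the interior of $Q$ in $S^4$ is a standard $4$-ball, and it contains the disks $R_i$. Therefore $\widehat{\lambda}$ is slice.

Finally, $\widehat{\lambda}$ is the link in $\partial(D^2 \times I \times I)$ formed by $\lambda$ on one face, the trivial string link on the opposite face, and the product arcs joining their endpoints. Slice disks for this link constitute a concordance from $\lambda$ to the trivial string link.
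\end{proof}

\begin{lemma}
\label{lem:P}
Let $K \in \cP$. Then $K^{[q]} = K_1 \cdots K_q$ in $\cC_q$ for every $q \geq 2$. Moreover, the $(q,1)$-cable of $K$ is concordant to $qK$, and the untwisted Whitehead doubles of $K$ are slice.
\end{lemma}

\begin{proof}
The zero framing of a strand extends over any concordance. So replacing the second strand of a $2$-component string link by $q-1$ zero-framed parallels gives a well-defined map $\cC_2 \to \cC_q$. This map sends $K^{[2]}$ to $K^{[q]}$. It sends $K_1K_2$ to the product of $K_1$ with a copy of $K^{[q-1]}$ on the last $q-1$ strands. The first statement follows by induction.

Closing up concordant string links with a fixed tangle produces concordant knots. Close up $K^{[q]}$ and $K_1 \cdots K_q$ with the braid $\sigma_1 \cdots \sigma_{q-1}$. The results are the $(q,1)$-cable of $K$ and $qK$, respectively.

Next, close up $K^{[2]}$ and $K_1K_2$ with a cap at the top and a cup at the bottom. The results are the unknot and $K \# K^r$, so $K \# K^r$ is slice. If the cap and the cup are instead carried around and clasped, the results are an untwisted Whitehead double of $K$ and, once more, $K \# K^r$. Hence this double is slice.
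\end{proof}

Theorems \ref{thm:two} and \ref{thm:main} follow quickly from these three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:two}]
The sphere has a neighborhood $S^2 \times I$ in which $M$ consists of two vertical strands, both oriented upward. Tie $K$ in the second strand. Lemma \ref{lem:bulb}(2), with $m = 2$, moves it to a copy of $K^r$ in the first strand. Thus $M \# K$ is isotopic to $M \# K^r$. Summing both knots with $-K^r$ shows that $M \# K \# {-K^r}$ is concordant to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w = 2$. The first inclusion is Theorem \ref{thm:two}. If $K \in \Stab(M)$, then Lemma \ref{lem:cover} says that $K \# K^r$ is slice, which is the second inclusion.

Now let $w \geq 3$. If $K \in \Stab(M)$, then Lemma \ref{lem:cover} gives
\[ K_1 K_2 \, (K^r)^{[2]} = 1 \quad \textup{in } \cC_2. \]
Deleting one strand shows that $K^r = -K$ in $\cC$. Hence $(K^r)^{[2]}$ is the inverse of $K^{[2]}$, and $K \in \cP$.

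Conversely, let $K \in \cP$. Choose a neighborhood $S^2 \times I$ of a fiber sphere in which $M$ consists of $w$ vertical strands in $D_0 \times I$. Replace these strands by $K^{[w]}$. The new knot is isotopic to $M$ by Lemma \ref{lem:bulb}(1), and it is concordant to $M \# wK$ by Lemma \ref{lem:P}. So $wK \in \Stab(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:whitehead}]
If $\cP = 0$, then the stabilizers vanish by Theorem \ref{thm:main}(2). If they vanish, then $3\cP = 4\cP = 0$ by the same theorem, so $\cP = 0$. The assertion about Whitehead doubles is part of Lemma \ref{lem:P}.
\end{proof}

\section{The example}

For a knot $K$, let $\Sigma(K)$ be its $3$-fold branched cover, and let $t$ be the deck transformation determined by the oriented meridian. For a character $\chi \colon H_1(\Sigma(K)) \to \Z/7$, set
\[ s(K, \chi) = \sigma_1\tau(K, \chi) - \sigma_1\tau(K, 0), \]
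where $\sigma_1 \tau$ is the signature of the Casson--Gordon invariant \cite{CassonGordon}. Let $\zeta = e^{2\pi i/7}$, and write $\sigma_A$ for the Levine--Tristram signature function of a knot $A$. We use the following facts, from \cite{CassonGordon} and \cite{Litherland}.

\begin{enumerate}
\item[(a)] The invariant $s$ is additive under connected sum. It changes sign when the orientation of $S^3$ is reversed, and it does not depend on the orientation of the knot.
\item[(b)] If $K$ is slice, then $H_1(\Sigma(K))$ has a $t$-invariant subgroup $G$ with $|G|^2 = |H_1(\Sigma(K))|$, such that $s(K, \chi) = 0$ whenever $\chi$ vanishes on $G$.
\item[(c)] Let $\eta$ be an unknotted curve with linking number zero with a knot $R$. Let $S$ be obtained from $R$ by tying a knot $A$ into the strands that pass through $\eta$. Then $H_1(\Sigma(S))$ is equivariantly identified with $H_1(\Sigma(R))$. For a lift $\tilde\eta$ of $\eta$, and with the appropriate global sign convention for $\tau$,
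\[ s(S, \chi) = s(R, \chi) + \sum_{j=0}^{2} \sigma_A\big(\zeta^{\chi(t^j \tilde\eta)}\big). \]
\end{enumerate}

Let $R$ be a knot bounding a disk with two bands whose Seifert matrix is
\[ \begin{pmatrix} 0 & 2 \\ 1 & 0 \end{pmatrix}, \]
and let $\eta_1$ and $\eta_2$ be meridians of the bands. With a suitable numbering, their lifts generate the two summands of the Alexander module
\[ \Z[t^{\pm 1}]/(t-2) \oplus \Z[t^{\pm 1}]/(2t-1). \]
Hence $H_1(\Sigma(R)) \cong \Z/7 \oplus \Z/7$, where $t\tilde\eta_1 = 2\tilde\eta_1$ and $t\tilde\eta_2 = 4\tilde\eta_2$.

Choose $N$ with $4N > |s(R, \chi)|$ for all $\chi$, and let $A$ be the connected sum of $N$ right-handed trefoils. Form $J$ from $R$ by tying in $A$ along $\eta_1$ and $-A$ along $\eta_2$.

\begin{lemma}
\label{lem:CG}
Let $K = J \# {-J^r}$ and $n > 0$. If $\chi$ is a non-zero character on $H_1(\Sigma(nK))$ with $\chi \circ t = 2\chi$ or $\chi \circ t = 4\chi$, then $s(nK, \chi) \neq 0$.
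\end{lemma}

\begin{proof}
The signature of the right-handed trefoil at $\zeta^a$ is $0$ for $a = 0, 1, 6$ and is $-2$ for $a = 2, 3, 4, 5$. The non-zero orbits of multiplication by $2$, or by $4$, on $\Z/7$ are $\{1, 2, 4\}$ and $\{3, 5, 6\}$. The sum of the signatures over either orbit is $-4$.

Let $\chi$ be a non-zero character on $H_1(\Sigma(J))$. If $\chi \circ t = 2\chi$, then $\chi$ vanishes on $\tilde\eta_2$ but not on $\tilde\eta_1$, and (c) gives
\[ s(J, \chi) = s(R, \chi) - 4N < 0. \]
If $\chi \circ t = 4\chi$, then the roles of the two curves are exchanged, and
\[ s(J, \chi) = s(R, \chi) + 4N > 0. \]

The knot $-J^r$ is obtained from $J$ by reversing only the orientation of $S^3$. This changes the sign of $s$. It also replaces $t$ by $t^{-1}$, which exchanges the two eigenspaces. So for $-J^r$, as for $J$, the invariant $s$ is negative on non-zero characters with eigenvalue $2$ and positive on those with eigenvalue $4$.

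An eigenvector for $nK$ restricts on each summand either to zero or to an eigenvector with the same eigenvalue. By (a), the number $s(nK, \chi)$ is thus a non-empty sum of non-zero terms of the same sign.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
Let $K = J \# {-J^r}$. It stabilizes the closed $2$-braid by Theorem \ref{thm:two}. By Theorem \ref{thm:main}(2), it suffices to show that $nK \notin \cP$ for every $n > 0$. This also shows that $K$ has infinite order.

Suppose that $nK \in \cP$, and let $C$ be the $(3,1)$-cable of $nK$. By Lemma \ref{lem:P}, the knot
\[ L = 3nK \# {-C} \]
is slice. We have $\Delta_C(t) = \Delta_{nK}(t^3)$, which equals $\pm 1$ at every cube root of unity. So $\Sigma(C)$ is a homology sphere. It follows that
\[ H_1(\Sigma(L)) = H_1(\Sigma(3nK)) \cong (\Z/7)^{12n}, \]
and $s(L, \chi) = s(3nK, \chi)$ for every $\chi$.

Let $G$ be as in (b). The characters vanishing on $G$ form a non-zero $t$-invariant vector space over $\Z/7$. Since $t$ is diagonalizable with eigenvalues $2$ and $4$, this space contains a non-zero eigenvector $\chi$. Then $s(3nK, \chi) = 0$ by (b), contradicting Lemma \ref{lem:CG}.
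\end{proof}

\begin{remark}
Theorems \ref{thm:two} and \ref{thm:main} and Corollary \ref{cor:example} also hold for locally flat concordance. Locally flat surfaces have normal bundles, and the Casson--Gordon obstruction applies to locally flat disks \cite{FreedmanQuinn}. The only other change is in Lemma \ref{lem:cover}. The sphere $\Sigma$ has trivial normal bundle and meets $F$ once, so surgery on it yields a homotopy $4$-sphere. This is homeomorphic to $S^4$ by Freedman's theorem \cite{FreedmanQuinn}, which takes the place of Gabai's.
\end{remark}

\end{document}
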